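\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\ran}{ran}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\nph}{\varphi}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}

\begin{document}

\title[Complete compactness of Herz-Schur multipliers]{An elementary characterisation of completely compact Herz-Schur multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of He, Todorov and Turowska which characterises the completely compact Herz-Schur multipliers of a discrete C*-dynamical system $(A,G,\alpha)$ when $A\rtimes_{\alpha,r}G$ has the strong operator approximation property (SOAP). Approximation by multipliers of finite rank is obtained by applying the SOAP to a single operator and compressing by an isometry. We also close a gap in the original proof that approximation by band finite Schur multipliers implies complete compactness, and show that this implication needs no approximation property.
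\end{abstract}

\maketitle

\section{Introduction}\label{s_intro}

Herz-Schur multipliers of a discrete group $G$ are the functions that act term-wise on Fourier series and produce completely bounded maps on $C^*_r(G)$ \cite{ch}. Bo\.{z}ejko and Fendler \cite{bf} identified them with the invariant Schur multipliers. Haagerup \cite{haagerup} showed that every completely bounded map on $C^*_r(G)$ can be averaged to such a multiplier, a device that underlies the study of approximation properties of groups \cite{haagerup-kraus, brown-ozawa}. Multipliers of a C*-dynamical system $(A,G,\alpha)$ were developed in \cite{bedos-conti, mtt}, and were applied to approximation properties of crossed products in \cite{mstt, mckee, mckee_turowska}.

Complete compactness, due to Saar \cite{saar} and studied by Webster \cite{webster}, was brought into this setting by He, Todorov and Turowska. Their main result \cite[Theorem 3.7]{htt} assumes that $A\rtimes_{\alpha,r}G$ has the strong operator approximation property (SOAP). It states that three conditions on a Herz-Schur multiplier are equivalent: complete compactness, approximability by multipliers of finite rank, and approximability by certain band finite Schur $A$-multipliers. Their proof first builds a net of multipliers approximating the identity, and then composes it with the given multiplier. It draws on the Haagerup-Paulsen-Wittstock Theorem, the factorisation and transference theorems of \cite{mtt}, the dual co-action, and Webster's results on completely compact sets.

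The aim of this note is to prove the theorem without these tools. We evaluate the multiplier on the direct sum of all matrix contractions over the crossed product. Complete compactness puts the resulting operator in a minimal tensor product, and the SOAP, applied to this one operator, gives a nearby map of finite rank. Averaging that map is, on finite matrices, a unitary conjugation followed by a compression. It therefore does not increase the error, and the same formula yields transference. Since only a norm estimate has to survive the averaging, no co-action and no approximating net of multipliers are needed.

The passage from band finite Schur multipliers back to complete compactness takes a few lines in \cite{htt}, but these rest on an estimate that fails already for $G=\bb{Z}$ and $A=\bb{C}$. Our argument for this implication is longer than those lines. It uses the same family of contractions, together with the bicommutant, Kaplansky and Hahn-Banach theorems, and it does not use the SOAP.

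Several ingredients have precedents. The matrix identity behind the averaging appears in the proof of \cite[Theorem 3.3]{mckee_turowska}, where it is followed by a dilation, and the diagonal unitary appears in the proof of \cite[Theorem 2.8]{mstt}. Lemma \ref{l_fr} is one direction of \cite[Theorem 5.9]{webster}, proved directly and combined with a perturbation from \cite{mckee}. Approximating before averaging is the order followed in \cite[Theorem 5.2]{htt} for the particular algebra $A=c_0(G)$. Kaplansky's theorem is a familiar source of local approximation results, notably in \cite{ejr}, although we do not know a reference for Lemma \ref{l_kap}.

Section \ref{s_hsh} contains the definitions and Section \ref{s_ccc} the whole proof. In Section \ref{s_rem} we give the counterexample to the estimate mentioned above. Throughout, $G$ is an arbitrary discrete group, and $A$ need be neither unital nor separable. References to \cite{htt} are to its arXiv version.

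\section{Schur and Herz-Schur multipliers}\label{s_hsh}

Let $A\subseteq\cl B(H)$ be a non-degenerate C*-algebra and $\alpha$ be an action of $G$ on $A$. Put $\cl H=\ell^2(G,H)$, and let $V_p:H\to\cl H$ be the inclusion of the $p$-th summand. An operator $x$ on $\cl H$ has the matrix entries $x_{p,q}=V_p^*xV_q$. By a \emph{corner} of a $G\times G$ matrix we mean its restriction to $P\times P$, where $P\subseteq G$ is finite. A matrix defines a bounded operator exactly when its corners are uniformly bounded, and its norm is then the supremum of their norms.

For $a\in A$, $s,p\in G$ and $\xi\in\cl H$, set
$$(\pi(a)\xi)(p)=\alpha_{p^{-1}}(a)\xi(p),\qquad(\lambda_s\xi)(p)=\xi(s^{-1}p),$$
so that $\lambda_s\pi(a)=\pi(\alpha_s(a))\lambda_s$. The operators $\pi(a)\lambda_s$ span a *-algebra $\cl V$, whose norm closure is the reduced crossed product $\fA=A\rtimes_{\alpha,r}G$. The \emph{Fourier coefficients} are the complete contractions $\cl E_s:\fA\to A$ given by $\cl E_s(x)=x_{e,s^{-1}}$. An element $x\in\cl V$ is the finite sum $\sum_s\pi(\cl E_s(x))\lambda_s$, and we have
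\begin{equation}\label{eq_entry}
x_{p,q}=\alpha_{p^{-1}}\left(\cl E_{pq^{-1}}(x)\right),\qquad x\in\fA,\ p,q\in G,
\end{equation}
as one checks on $x=\pi(a)\lambda_s$. We write $\Phi^{(n)}$ for the entry-wise action of a map $\Phi$ on $n\times n$ matrices. The superscript is omitted for $\pi$, $\alpha_s$ and $\cl E_s$, and $\lambda_s$ also stands for $I_n\otimes\lambda_s$.

A bounded function $F:G\to{\rm CB}(A)$ is a \emph{Herz-Schur $(A,G,\alpha)$-multiplier} if
$$S_F:\pi(a)\lambda_s\mapsto\pi(F(s)(a))\lambda_s$$
extends to a completely bounded map on $\fA$; we then put $\|F\|_{\rm m}=\|S_F\|_{\cb}$.

A bounded function $\nph:G\times G\to{\rm CB}(A,\cl B(H))$ is a \emph{Schur $A$-multiplier} if
$$S_\nph:(a_{p,q})_{p,q}\mapsto\left(\nph(q,p)(a_{p,q})\right)_{p,q}$$
is completely bounded from $\cl B(\ell^2(G))\otimes_{\min}A$ to $\cl B(\cl H)$. As $S_\nph$ commutes with taking corners, this amounts to the finiteness of
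\begin{equation}\label{eq_corner}
\|S_\nph\|_{\cb}=\sup\left\{\left\|S_\nph|_{M_P(A)}\right\|_{\cb}:P\subseteq G\text{ finite}\right\}.
\end{equation}
For the same reason $S_\nph$ then acts, with the same completely bounded norm, on all bounded matrices with entries in $A$, and in particular on $\fA$. We say that $\nph$ is \emph{band finite} if, for some finite $E\subseteq G$, it vanishes at all $(q,p)$ with $pq^{-1}\notin E$. For $F:G\to{\rm CB}(A)$, put
$$\cl N(F)(q,p)=\alpha_{p^{-1}}\circ F(pq^{-1})\circ\alpha_p,\qquad p,q\in G.$$
Then $\cl N(F)(s^{-1},e)=F(s)$ and, by (\ref{eq_entry}), $S_{\cl N(F)}=S_F$ on $\cl V$.

A map $\Psi\in{\rm CB}(\fA)$ is \emph{completely compact} if, for each $\varepsilon>0$, there is a finite dimensional subspace $\cl Y\subseteq\fA$ with
$${\rm dist}\left(\Psi^{(n)}(x),M_n(\cl Y)\right)<\varepsilon$$
for all $n$ and all contractions $x\in M_n(\fA)$. The algebra $\fA$ has the \emph{SOAP} \cite{er2} if there is a net of finite rank maps $\Theta_i\in{\rm CB}(\fA)$ such that $\|(\id\otimes\Theta_i)(z)-z\|\to0$ for every Hilbert space $K$ and every $z\in\cl B(K)\otimes_{\min}\fA$.

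\section{Characterisation of complete compactness}\label{s_ccc}

For $\Phi\in{\rm CB}(\fA)$, define the bounded function $F_\Phi:G\to{\rm CB}(A)$ by
$$F_\Phi(s)(a)=\cl E_s\left(\Phi(\pi(a)\lambda_s)\right).$$
It depends linearly on $\Phi$, and $F_{S_F}=F$ for every Herz-Schur multiplier $F$.

\begin{proposition}\label{p_av}
If $\Phi\in{\rm CB}(\fA)$ then $\cl N(F_\Phi)$ is a Schur $A$-multiplier, $F_\Phi$ is a Herz-Schur multiplier, and
$$\|F_\Phi\|_{\rm m}\leq\|S_{\cl N(F_\Phi)}\|_{\cb}\leq\|\Phi\|_{\cb}.$$
In particular, $\|S_{\cl N(F)}\|_{\cb}=\|F\|_{\rm m}$ for every Herz-Schur multiplier $F$.
\end{proposition}

\begin{proof}
Since $\lambda_p\pi(a)\lambda_q^*=\pi(\alpha_p(a))\lambda_{pq^{-1}}$, equation (\ref{eq_entry}) gives
$$\cl N(F_\Phi)(q,p)(a)=V_p^*\,\Phi\left(\lambda_p\pi(a)\lambda_q^*\right)V_q,\qquad a\in A.$$
For a set $P\subseteq G$ with $n$ elements, consider the unitary $U=\oplus_{p\in P}\lambda_p$ and the isometry $V=\oplus_{p\in P}V_p$. The last identity says that
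$$S_{\cl N(F_\Phi)}(a)=V^*\,\Phi^{(n)}\left(U\pi(a)U^*\right)V,\qquad a\in M_P(A).$$
By (\ref{eq_corner}), $\|S_{\cl N(F_\Phi)}\|_{\cb}\leq\|\Phi\|_{\cb}$. Restriction to $\cl V$ gives the other inequality, and the choice $\Phi=S_F$ gives the final claim.
\end{proof}

In the next two proofs, $(x_j)_{j\in J}$ is the family of \emph{all} contractions in the spaces $M_n(\fA)$, $n\in\bb{N}$, and $n_j$ is the size of $x_j$.

\begin{lemma}\label{l_fr}
Suppose that $\fA$ has the SOAP, $\Psi\in{\rm CB}(\fA)$ is completely compact and $\varepsilon>0$. There exist $\omega_1,\dots,\omega_m\in\fA^*$ and $v_1,\dots,v_m\in\cl V$ such that the map $\Phi=\sum_k\omega_k(\cdot)v_k$ satisfies $\|\Phi-\Psi\|_{\cb}<\varepsilon$.
\end{lemma}

\begin{proof}
Let $K=\oplus_j\bb{C}^{n_j}$ and
$$z=\oplus_{j\in J}\Psi^{(n_j)}(x_j)\in\cl B(K\otimes\cl H).$$
Given $\delta>0$, complete compactness provides linearly independent elements $b_1,\dots,b_r\in\fA$ and scalar matrices $c_{j,k}\in M_{n_j}$ such that $\sum_kc_{j,k}\otimes b_k$ is within $\delta$ of $\Psi^{(n_j)}(x_j)$ for every $j$. These sums are uniformly bounded, and the coordinate functionals of the basis $(b_k)$ are completely bounded. Hence $c_k=\oplus_jc_{j,k}$ is a bounded operator on $K$, and $\|z-\sum_kc_k\otimes b_k\|\leq\delta$. It follows that $z\in\cl B(K)\otimes_{\min}\fA$.

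By the SOAP, some finite rank map $\Theta$ satisfies $\|(\id\otimes\Theta)(z)-z\|<\varepsilon$. Reading this inequality block by block, we obtain $\|\Theta\circ\Psi-\Psi\|_{\cb}<\varepsilon$. Write $\Theta\circ\Psi=\sum_{k=1}^m\omega_k(\cdot)w_k$, with $\omega_k\in\fA^*$ and $w_k\in\fA$. Since $\|\omega(\cdot)w\|_{\cb}=\|\omega\|\|w\|$, the strict inequality persists when each $w_k$ is replaced by a sufficiently close $v_k\in\cl V$.
\end{proof}

The second lemma is needed only for the band finite condition. Its point is that $E'$ depends on neither $n$ nor $x$.

\begin{lemma}\label{l_kap}
For every finite set $E\subseteq G$ and every $\delta>0$, there is a finite set $E'\subseteq G$ with the following property. For each $n$ and each contraction $x\in M_n(\fA)$, there is a contraction $y=\sum_{s\in E'}\pi(a_s)\lambda_s$, where $a_s\in M_n(A)$, such that $\|\cl E_s(x-y)\|<\delta$ for all $s\in E$.
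\end{lemma}

\begin{proof}
Let $D=\prod_jM_{n_j}(A)$ be the C*-algebra of bounded families, with the coordinate-wise action of $G$, and put $d_s=(\cl E_s(x_j))_j\in D$. Let $D$ act on the space $L$ of its universal representation. We use the notation of Section \ref{s_hsh} for this system too, writing $\cl V_D$ in place of $\cl V$. Norms in $M_P(D)$ are suprema over the coordinates $j$. Thus, by (\ref{eq_entry}), the matrix
$$d=\left(\alpha_{p^{-1}}(d_{pq^{-1}})\right)_{p,q}$$
has contractive corners, and so is a contraction on $\ell^2(G,L)$.

We claim that $d\in\cl V_D''$. The operators $u_s=\pi(d_s)\lambda_s\in\cl V_D$ are the diagonals of $d$. If $\xi,\eta\in\ell^2(G,L)$ are each supported at one point, we therefore have the orthogonal expansions $d\xi=\sum_su_s\xi$ and $d^*\eta=\sum_su_s^*\eta$. For $T\in\cl V_D'$, they give
$$\langle Td\xi,\eta\rangle=\sum_s\langle Tu_s\xi,\eta\rangle=\sum_s\langle T\xi,u_s^*\eta\rangle=\langle dT\xi,\eta\rangle,$$
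which proves the claim.

The *-algebra $\cl V_D$ is non-degenerate. By the bicommutant and Kaplansky density theorems, $d$ is a weak operator limit of contractions in $\cl V_D$. Their $(e,s^{-1})$-entries converge to $d_s$ in the weak operator topology of $\cl B(L)$. They hence converge weakly in $D$, because every state of $D$ is a vector state on $L$. Thus $(d_s)_{s\in E}$ lies in the weak closure of the convex set
$$\left\{(\cl E_s(y))_{s\in E}:y\in\cl V_D,\ \|y\|\leq1\right\}\subseteq D^E,$$
and by the Hahn-Banach Theorem it lies in its norm closure. Choose a contraction $y\in\cl V_D$ with $\|d_s-\cl E_s(y)\|<\delta$ for $s\in E$, and let $E'=\{s:\cl E_s(y)\neq0\}$. The $j$-th coordinate of $y$ has contractive corners, and is the required element for $x=x_j$.
\end{proof}

We can now prove \cite[Theorem 3.7]{htt}. As there, condition (iii) includes the requirement that the maps $\nph_i(s,e)$ take values in $A$.

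\begin{theorem}\label{th_main}
Suppose that $A\rtimes_{\alpha,r}G$ has the SOAP. For a Herz-Schur $(A,G,\alpha)$-multiplier $F$, the conditions below are equivalent:
\begin{itemize}
\item[(i)] $S_F$ is completely compact;

\item[(ii)] there are finitely supported Herz-Schur multipliers $F_i$ and finite dimensional subspaces $\cl U_i\subseteq A$, indexed by a directed set, such that $\ran F_i(s)\subseteq\cl U_i$ for all $i$ and $s$, and $\|F_i-F\|_{\rm m}\to0$;

\item[(iii)] there are band finite Schur $A$-multipliers $\nph_i$ and finite dimensional subspaces $\cl U_i\subseteq A$, indexed by a directed set, such that $\ran(\alpha_s\circ\nph_i(s,e))\subseteq\cl U_i$ for all $i$ and $s$, and $\|S_{\cl N(F)}-S_{\nph_i}\|_{\cb}\to0$.
\end{itemize}
The implications {\rm (ii)}$\Rightarrow${\rm (iii)}$\Rightarrow${\rm (i)} hold without the SOAP.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii)
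Given $\varepsilon>0$, apply Lemma \ref{l_fr} to $\Psi=S_F$. For the resulting map $\Phi$,
$$F_\Phi(s)(a)=\sum_{k=1}^m\omega_k(\pi(a)\lambda_s)\,\cl E_s(v_k).$$
Only finitely many of the elements $\cl E_s(v_k)$ are non-zero. So $F_\Phi$ is finitely supported, and the ranges of all the maps $F_\Phi(s)$ lie in the finite dimensional span of these elements. By Proposition \ref{p_av},
$$\|F_\Phi-F\|_{\rm m}=\|F_{\Phi-S_F}\|_{\rm m}\leq\|\Phi-S_F\|_{\cb}<\varepsilon.$$

(ii)$\Rightarrow$(iii)
Take $\nph_i=\cl N(F_i)$. By Proposition \ref{p_av}, it is a Schur $A$-multiplier and $\|S_{\cl N(F)}-S_{\nph_i}\|_{\cb}=\|F-F_i\|_{\rm m}$. It is band finite, and the maps $\alpha_s\circ\nph_i(s,e)=\alpha_s\circ F_i(s^{-1})$ have finite rank and vanish for all but finitely many $s$. Their ranges thus span a finite dimensional space.

(iii)$\Rightarrow$(i)
Fix $\varepsilon>0$ and choose $\nph=\nph_i$ with $\|S_{\cl N(F)}-S_\nph\|_{\cb}<\varepsilon$. Let $E$ be a finite set such that $\nph(q,p)=0$ when $pq^{-1}\notin E$. The map $S_\nph$ takes the same value at $w\in\fA$ as at $\sum_{s\in E}\pi(\cl E_s(w))\lambda_s$. Since $S_{\cl N(F)}$ extends $S_F$, we obtain
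$$\|S_F^{(n)}(w)\|\leq\varepsilon\|w\|+\|S_\nph\|_{\cb}\sum_{s\in E}\|\cl E_s(w)\|,\qquad w\in M_n(\fA).$$
Take $\delta>0$ with $\delta|E|\|S_\nph\|_{\cb}\leq\varepsilon$, and let $E'$ be given by Lemma \ref{l_kap}. For a contraction $x\in M_n(\fA)$ and the corresponding contraction $y=\sum_{s\in E'}\pi(a_s)\lambda_s$, we then have
\begin{equation}\label{eq_3e}
\|S_F^{(n)}(x)-S_F^{(n)}(y)\|\leq3\varepsilon.
\end{equation}

Now choose an index $k$ with $|E'|\,\|S_{\cl N(F)}-S_{\nph_k}\|_{\cb}<\varepsilon$, and put $R_s=\nph_k(s^{-1},e)$, so that $\ran R_s\subseteq\alpha_s(\cl U_k)$. Restriction to the $(e,s^{-1})$-entry shows that $\|F(s)-R_s\|_{\cb}\leq\|S_{\cl N(F)}-S_{\nph_k}\|_{\cb}$. As $\|a_s\|=\|\cl E_s(y)\|\leq1$,
$$\Big\|S_F^{(n)}(y)-\sum_{s\in E'}\pi\left(R_s^{(n)}(a_s)\right)\lambda_s\Big\|<\varepsilon.$$
The space $\cl Y=\sum_{s\in E'}\pi(\alpha_s(\cl U_k))\lambda_s$ is finite dimensional and independent of $n$ and $x$. By (\ref{eq_3e}), ${\rm dist}(S_F^{(n)}(x),M_n(\cl Y))<4\varepsilon$.
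\end{proof}

The multipliers in (ii) induce maps of finite rank, so \cite[Corollary 3.8]{htt} follows. We also recover the description in the group case \cite[Corollary 3.9]{htt}. Here $A_{\cb}(G)$ denotes the closure of the Fourier algebra $A(G)$ in the norm $\|\cdot\|_{\rm m}$.

\begin{corollary}\label{c_group}
Let $G$ have the approximation property (AP) of \cite{haagerup-kraus}. A Herz-Schur multiplier $u:G\to\bb{C}$ induces a completely compact map on $C^*_r(G)$ if and only if $u\in A_{\cb}(G)$.
\end{corollary}

\begin{proof}
The (AP) of $G$ is equivalent to the SOAP of $C^*_r(G)$ \cite[Theorem 12.4.9]{brown-ozawa}. The finitely supported functions are dense in $A(G)$, whose norm dominates $\|\cdot\|_{\rm m}$. Hence, for $A=\bb{C}$, condition (ii) of Theorem \ref{th_main} says that $u\in A_{\cb}(G)$.
\end{proof}

\section{Some remarks and a question}\label{s_rem}

In Proposition \ref{p_av} it is essential that $\Phi$ take values in $\fA$, since (\ref{eq_entry}) fails for general matrices. The estimate $\|F_\Phi\|_{\rm m}\leq\|\Phi\|_{\cb}$ is asserted in \cite[Proposition 3.3 (i)]{htt} for maps into $\cl B(\ell^2(G))\otimes_{\min}A$. The proof of (iii)$\Rightarrow$(i) there applies it to restrictions of Schur multipliers, and concludes that the functions $s\mapsto\nph_i(s^{-1},e)$ converge to $F$ in the norm $\|\cdot\|_{\rm m}$.

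Both the estimate and this conclusion can fail. Let $A=\bb{C}$ and $G=\bb{Z}$, and let $\nph_n$ be the characteristic function of $\{1,\dots,n\}\times\{0\}$. It is band finite, and $S_{\nph_n}$ multiplies on the left and on the right by projections, so $\|S_{\nph_n}\|_{\cb}=1$. The function $u_n(s)=\nph_n(-s,0)$ is the characteristic function of $\{-n,\dots,-1\}$. It acts on $C^*_r(\bb{Z})=C(\bb{T})$ as convolution with a modulated Dirichlet kernel, whence $\|u_n\|_{\rm m}\geq c\log n$ for some $c>0$. The sequence $(\log n)^{-1/2}\nph_n$, $n\geq2$, thus satisfies (iii) for $F=0$, while $\|(\log n)^{-1/2}u_n\|_{\rm m}\to\infty$. Lemma \ref{l_kap} replaces this step, and the statement of the theorem is unaffected.

We used the SOAP once, for the operator $z$ in Lemma \ref{l_fr}. We do not know whether (iii) implies (ii) in its absence. For $A=\bb{C}$, the question is whether $u\in A_{\cb}(G)$ whenever $\cl N(u)$ is a norm limit of band finite Schur multipliers.

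\end{document}
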